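\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hub}{\mathrm{hub}}

\title{The Complexity of Spanners in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ sites among the $m$ vertices of an edge-weighted graph. A spanner on $S$ joins pairs of sites by \emph{links}, each of which is a path in the graph. Its \emph{complexity} is the total number of edges on these paths, counted with multiplicity. Spanners of complexity roughly $mn^{1/t}$ are known in trees, simple polygons, and polygonal domains, with spanning ratios $2t$, $2t+\eps$, and $6t$, respectively. All three constructions rely on separators.

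We show that no structure is needed. For every integer $t\ge1$, every connected edge-weighted graph admits a $(2t+5)$-spanner of complexity $O(mn^{1/t}\log^4n)$ without Steiner points. The spanning ratio is optimal up to the additive term $5$, already in trees. It follows that in any space, all Steiner points can be removed from a spanner at the price of a factor $2t+5$ in spanning ratio and $O(n^{1/t}\log^4 n)$ in complexity.

We also show that Steiner points are much weaker in graphs than in polygons. With $n/2$ of them, a $t$-spanner can still require complexity $mn^{\Omega(1/t^2)}$. Under the Erd\H{o}s girth conjecture, a $2t$-spanner with $\sqrt n$ Steiner points can require complexity $\Omega(mn^{1/t})$.
\end{abstract}

\section{Introduction}

A \emph{$t$-spanner} on a set $S$ of $n$ \emph{sites} in a metric space is a network $\G$ on $S$ with $d_\G(p,q)\le t\,d(p,q)$ for all sites $p,q$. The factor $t$ is its \emph{spanning ratio}, and we call its edges \emph{links}. The basic theorem of the area, due to Alth\"ofer, Das, Dobkin, Joseph, and Soares~\cite{ADDJS}, holds in every metric space: for each integer $t\ge1$ there is a $(2t-1)$-spanner with $O(n^{1+1/t})$ links. Geometry allows for better bounds. In a polygonal domain, for instance, $O(n)$ links suffice for spanning ratio $2+\eps$~\cite{BKK}.

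A link that has to be laid out in an environment is a path, and this path may consist of many pieces. For this reason de Berg, van Kreveld, and Staals~\cite{BKS} introduced the \emph{complexity} of a spanner, which counts the segments of all links with multiplicity. For sites in a polygon with $m$ vertices they achieve complexity $O(mn^{1/t}+n\log^2n)$. If links may be arbitrary paths, in which case the spanner is called \emph{relaxed}, their spanning ratio is $2t+\eps$ in a simple polygon and $6t$ in a polygon with holes. They also prove that spanning ratio $t-\eps$ can require complexity $\Omega(mn^{1/(t-1)})$.

De Berg, Ophelders, Parada, Staals, and Wulms~\cite{BOPSW} allow links to end at $k$ additional \emph{Steiner points}. In an edge-weighted tree they obtain a $2t$-spanner of complexity $O(m(n/k)^{1/t}+n\log(n/k))$, and up to logarithmic factors they carry this complexity over to polygons. Holes again raise the spanning ratio to $6t$. They ask for the true trade-off between spanning ratio and complexity, both with and without Steiner points.

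\paragraph{Problem Statement.}
All of these constructions recursively split the environment along an edge, a chord, or a few shortest paths. We ask whether the trade-off depends on such separators at all, or whether it is as universal as the theorem of Alth\"ofer et al.

Let $G$ be a connected undirected graph with $m$ vertices and positive edge lengths, let $d$ be its shortest path distance, and let $S$ be a set of $n\ge2$ vertices. A \emph{link} is any simple path in $G$ between two sites, as in a relaxed spanner, and its complexity is its number of edges. A spanner is a set of links, and its complexity is the sum of theirs. One can change from one link to another only at a common endpoint. When Steiner points are allowed, they may lie anywhere on $G$, also in the interior of an edge. A polygonal domain fits this model through its visibility graph. So does a road or communication network, in which bridges and tunnels destroy planarity.

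\paragraph{Our Contributions.}
Our main result, Theorem~\ref{thm:main}, is that every graph admits a $(2t+5)$-spanner of complexity $O(mn^{1/t}\log^4n)$ without Steiner points. The bound depends neither on the edge lengths nor on the number of edges of $G$. On the other hand, a result of Bhore and Milenkovi\'c~\cite{BM} implies that spanning ratio $2t-\eps$ requires polynomially higher complexity, already in a tree. The best spanning ratio at which complexity $mn^{1/t+o(1)}$ can be guaranteed therefore lies between $2t$ and $2t+5$, for every class of graphs that contains the trees. We do not close this additive gap.

Up to the additive constant and logarithmic factors, the theorem contains both the bound of Alth\"ofer et al.\ (take $m=n$) and the bound for trees without Steiner points. It extends to arbitrary edge costs, and gives a random spanner in which every edge of $G$ lies on $O(n^{1/t}\log^4n)$ links in expectation. It also limits what any number of Steiner points can achieve, on every instance and in any space. In polygonal domains with $m=\Omega(n)$ it lowers the spanning ratio from $6t$ to $2t+5$ for $t\geq 2$, at the expense of a polylogarithmic factor in complexity.

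The difficulty is that a general graph presents two separate reasons for paying a factor $n^{1/t}$. Dense parts force each site to connect to about $n^{1/t}$ cluster centers. Long shared corridors force the links toward one center to be bundled in a hierarchy, which puts a load of $n^{1/t}$ on the corridors. Covering $G$ by trees and treating each tree separately multiplies these two factors. We make them add, by using two kinds of links. \emph{Climbing} links are expensive, but they ignore the destination and are shared by all centers. \emph{Steering} links depend on the center, but they are cheap. A route that climbs without regard to its destination drifts away from the shortest path $\pi(p,q)$. The key observation is that it stays inside the ball that has $\pi(p,q)$ as a diameter, provided that it steers back each time its distance from the start doubles. The lengths of these corrections form a geometric series, so together they cost only an additive constant.

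Finally, we show that the gain of a factor $k^{1/t}$ from $k$ Steiner points does not survive in general graphs. With $k=n/2$, trees and polygons have spanners of near-linear complexity~\cite{BOPSW}, whereas a $t$-spanner in a graph can require complexity $mn^{\Omega(1/t^2)}$ (Theorem~\ref{thm:linear}). Moreover, under the Erd\H{o}s girth conjecture, our spanner remains optimal up to the additive constant and logarithmic factors even among spanners with $\sqrt n$ Steiner points (Theorem~\ref{thm:sqrt}).

\paragraph{Related Work.}
Our construction uses the bunches of Thorup and Zwick~\cite{TZ}, and hitting sets for paths with many edges, as in Ullman and Yannakakis~\cite{UY}. We apply both with hop-bounded distances; see Filtser~\cite{Filtser} for other uses of such distances. Climbing links play the role of the links between group centers in~\cite{BKS}. Similar hierarchies occur in the virtual path layouts of Gerstel, Cidon, and Zaks~\cite{GCZ}, where links may end at any vertex and the number of links per route is traded against the load on the edges.

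If shared edges are counted only once, which amounts to making every vertex a Steiner point, then spanning ratio $2t-1$ with $O(tmn^{1/t})$ edges is implicit in the work of Roditty, Thorup, and Zwick~\cite{RTZ}; see~\cite{EFN}. Theorem~\ref{thm:main} nearly matches this with no Steiner points. The low-step emulators of Haeupler, Hershkowitz, Li, Roeyskoe, and Saranurak~\cite{HHLRS} also embed with low congestion. They address the harder task of preserving flows, with length slack $O(t^2)$ and congestion slack roughly $m^{O(1/t)}$.

\paragraph{Organization.}
Section~\ref{sec:lower} gives the lower bounds, whose instances exhibit the two obstacles described above. Section~\ref{sec:spanner} constructs and analyzes the spanner. Section~\ref{sec:extensions} extends it to edge costs and to geometric environments, and Section~\ref{sec:future} lists open questions.

\section{Complexity lower bounds}\label{sec:lower}

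In this section $t$ and $\tau$ are positive integer constants, $\eps\in(0,1)$ is a constant, and $\eta>0$ is sufficiently small in terms of these. We use the following result, which strengthens a bound of Dinitz, Elkin, and Solomon~\cite{DES}.

\begin{lemma}[Bhore and Milenkovi\'c~{\cite[Theorem 1.4]{BM}}]\label{lem:line}
Let $H$ be a graph on $\{1,\dots,D\}$, with $D\geq\max\{2,\tau\}$, in which any two vertices are joined by a path of at most $\tau$ edges. Then $\sum_{ij\in E(H)}|i-j|=\Omega(D^{1+2/\tau})$.
\end{lemma}

A \emph{$(D,M)$-comb} consists of a path of total length $\eta$, its \emph{spine}, and $D$ \emph{teeth}. Each tooth is an edge of length $1/2$ from the spine to a site, and consecutive teeth are $M$ spine edges apart. The next lemma is the reduction of~\cite{BKS} with Lemma~\ref{lem:line} plugged in.

\begin{lemma}\label{lem:comb}
For $m\ge n$ there is a tree with $O(m)$ vertices and $n$ sites in which every $(\tau+1-\eps)$-spanner without Steiner points has complexity $\Omega(mn^{2/\tau})$. In particular, spanning ratio $2t-\eps$ requires complexity $\Omega(mn^{2/(2t-1)})$.
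\end{lemma}
\begin{proof}
Take an $(n,M)$-comb with $M=\lfloor m/n\rfloor$. All distances between sites lie in $[1,1+\eta]$, so the spanner joins any two sites by at most $\tau$ links. A link between the $i$-th and the $j$-th site has at least $M|i-j|$ edges. Now apply Lemma~\ref{lem:line}.
\end{proof}

Steiner points cut a single comb into shorter ones. In a general graph, however, $n$ sites can share $n$ combs, each with polynomially many teeth.

\begin{theorem}\label{thm:linear}
Let $\delta=\frac{2}{\tau(2\tau+3)}$. For infinitely many $n$ and every $m\ge n^2$, there is a graph with $O(m)$ vertices and $n$ sites in which every $\tau$-spanner with at most $n/2$ Steiner points has complexity $\Omega(mn^{\delta})$.
\end{theorem}
\begin{proof}
By Erd\H{o}s and Sachs~\cite{ES}, for every $D\ge3$ there is a $D$-regular graph of girth at least $2\tau+3$ with $O(D^{2\tau+3})$ vertices. Let $\Gamma$ be a component of its bipartite double cover. Then $\Gamma$ is $D$-regular, has girth at least $2\tau+3$, and has $n=O(D^{2\tau+3})$ vertices on each side. The vertices on one side are the sites. We replace each vertex on the other side by a $(D,M)$-comb whose teeth end at its neighbors, where $M=\lfloor m/(nD)\rfloor$.

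At least $n/2$ combs have no Steiner point on the spine or in the interior of a tooth. Fix one of them, with sites $p_1,\dots,p_D$ in order. Each visit of a link to this comb runs from some $p_i$ through the spine to some $p_j$ with $j\neq i$. It has length at least $1$ and at least $M|i-j|$ edges. Let $H$ be the graph of all pairs $ij$ that occur in this way.

The spanner joins any $p_i$ and $p_j$ by a route of length at most $\tau(1+\eta)<\tau+1/2$. This route makes at most $\tau$ visits. No part of it outside the comb joins two different sites of the comb, as that would close a cycle of at most $2\tau+2$ edges in $\Gamma$. The visits therefore form a walk from $i$ to $j$ in $H$. By Lemma~\ref{lem:line}, the comb contributes $\Omega(MD^{1+2/\tau})$ to the complexity. Summing over $n/2$ combs gives $\Omega(mD^{2/\tau})=\Omega(mn^\delta)$.
\end{proof}

The Erd\H{o}s girth conjecture~\cite{Erdos} for $t$ states that there are graphs with $n$ vertices, $\Omega(n^{1+1/t})$ edges, and girth at least $2t+2$. It is known to hold for $t\in\{1,2,3,5\}$; see~\cite{Wenger}.

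\begin{theorem}\label{thm:sqrt}
Suppose that the girth conjecture holds for $t$. For infinitely many $n$ and every $m\ge n$, there is a graph with $O(m)$ vertices and $n$ sites in which every $2t$-spanner with at most $\sqrt n$ Steiner points has complexity $\Omega(mn^{1/t})$.
\end{theorem}
\begin{proof}
Let $\Gamma$ have $n$ vertices, $\Theta(n^{1+1/t})$ edges of unit length, and girth at least $2t+2$. Splitting vertices and joining components by bridges does not decrease the girth, so we may assume that $\Gamma$ is connected and has maximum degree $D=O(n^{1/t})$. Attach to each vertex $v$ a path of $M=\lfloor m/n\rfloor$ edges and total length $\eta$, with a site $p_v$ at its end.

Let $\lambda=\lceil t/2\rceil$. An edge $uv$ of $\Gamma$ is \emph{remote} if every Steiner point has distance at least $\lambda$ from both $u$ and $v$. Only $O(\sqrt n\,D^\lambda)=O(n^{1+1/(2t)})$ edges are not remote, so $\Omega(n^{1+1/t})$ edges are.

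Let $uv$ be remote. The spanner joins $p_u$ and $p_v$ by a route of length at most $2t(1+2\eta)<2t+1$. By the girth condition this route traverses $uv$, and since $uv$ carries no Steiner point, one of its links contains all of $uv$. Suppose that both endpoints of this link are Steiner points. Then the route runs from $u$ to a Steiner point, back across $uv$ to a Steiner point, and from there to $v$. Its length is at least $4\lambda+1\ge2t+1$, a contradiction. So the link ends at a site, and hence has at least $M$ edges. As it contains at most $2t$ edges of $\Gamma$, there are $\Omega(n^{1+1/t})$ different links of this kind.
\end{proof}

\section{A low complexity spanner for any graph}\label{sec:spanner}

Fix a shortest path $\pi(p,q)$ for every unordered pair of sites. For vertices $u,v$, let $d_b(u,v)$ be the minimum length of a walk from $u$ to $v$ with at most $b$ edges, and let $d_b(u,Z)=\min_{z\in Z}d_b(u,z)$. A minimum over the empty set is $\infty$. We describe links as walks between sites. Shortening a walk to a simple path increases neither its length nor its complexity, and closed walks are discarded.

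Let $J=\lceil\log_2n\rceil$. We may assume that $t\le J$, since the result for $t=J$ implies the result for all larger $t$. Set
\[
g=\lceil J/t\rceil,\qquad \Delta=2^g\le4n^{1/t},\qquad b_j=2^j\lceil m/n\rceil\quad\text{for }0\le j\le J.
\]
We call $j$ a \emph{level}. Note that $m\le b_J\le 4m$.

\subsection{Spanner construction}

We first choose the places where routes may change links.

\begin{lemma}\label{lem:nets}
There are vertex sets $N_0\supseteq N_1\supseteq\dots\supseteq N_J$ with $S\subseteq N_0$ and $|N_j|=O((m/b_j)\log n)$, such that any $b_j$ consecutive vertices of any path $\pi(p,q)$ include a vertex of $N_j$.
\end{lemma}
\begin{proof}
Cut every path $\pi(p,q)$ into blocks of $\lceil b_j/2\rceil$ consecutive vertices, ignoring a shorter remainder. Any $b_j$ consecutive vertices contain a whole block, and there are at most $n^2\cdot2m/b_j\le2n^3$ blocks. In any collection of blocks, some vertex lies in at least a fraction $b_j/(2m)$ of them. Greedily choosing such vertices hits all blocks with $O((m/b_j)\log n)$ vertices. Let $N_j$ be the union of these hitting sets for the levels $j,\dots,J$, and add $S$ to $N_0$. The size bounds form a geometric series, and $n\le2m/b_0$.
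\end{proof}

\paragraph{Stations and arcs.}
A \emph{station} of level $j$ is a pair $(v,j)$ with $v\in N_j$ for which
\[
f(v,j):=d_{2b_j}(v,S)
\]
is finite. Let $\hub(v,j)$ be a site that attains this distance. A station imitates a Steiner point: to change links at $v$, a route makes a detour of length $2f(v,j)$ to the hub and back. For every site $p$, the pair $(p,0)$ is a station with $\hub(p,0)=p$ and $f(p,0)=0$.

If $d_b(u,v)$ is finite, the \emph{arc with budget $b$} from a station $(u,j)$ to a station $(v,j')$ is the walk from $\hub(u,j)$ via $u$ and $v$ to $\hub(v,j')$ of length
\[
f(u,j)+d_b(u,v)+f(v,j').
\]
It has at most $2b_j+b+2b_{j'}$ edges.

\paragraph{Climbing arcs.}
Let $(u,j)$ be a station and let $\ell\ge j$ be a level. Put $\kappa=\lceil(\ell-j)/g\rceil$ and $j_\nu=\min\{j+\nu g,\ell\}$ for $0\le\nu\le\kappa$. A \emph{ladder} from $(u,j)$ to level $\ell$ is a sequence $u=v_0,v_1,\dots,v_\kappa$ with $v_\nu\in N_{j_\nu}$ whose \emph{length}
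\[
\sum_{\nu=1}^{\kappa}d_{b_{j_\nu}}(v_{\nu-1},v_\nu)
\]
is finite. Every $(v_\nu,j_\nu)$ is then a station, because $2b_{j_{\nu-1}}+b_{j_\nu}\le2b_{j_\nu}$.

For each station $(u,j)$ and each level $\ell>j$ to which it has a ladder, we take a shortest such ladder. We add to $\G$ the arc with budget $b_{j_1}$ from $(u,j)$ to $(v_1,j_1)$, and call it the \emph{climbing arc} of $(u,j)$ toward $\ell$. A ladder is a first step followed by an arbitrary ladder from $(v_1,j_1)$ to level $\ell$. Hence, by induction, repeatedly following climbing arcs toward $\ell$ traces a shortest ladder.

\paragraph{Roots and bunches.}
The rest of the construction is carried out for every level $a\in\{0,\dots,J\}$. Let
\[
A=\lceil a/g\rceil\qquad\text{and}\qquad r=\max\{1,\lceil(J-a)/g\rceil\}.
\]
Since $J\le tg$, we have
\begin{equation}\label{eq:budget}
A\le t,\qquad r\le t,\qquad A+r\le t+1.
\end{equation}
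Let $Z_0\subseteq S$ be the set of hubs of the stations of level $a$. We call these sites \emph{roots}. For $1\le i<r$, obtain $Z_i$ by keeping each element of $Z_{i-1}$ independently with probability $1/\Delta$, and let $Z_r=\emptyset$. The \emph{bunch} of a vertex $w$ is
\[
B_a(w)=\bigcup_{i=0}^{r-1}\bigl\{z\in Z_i: d_{6(i+1)b_a}(w,z)<d_{6(i+1)b_a}(w,Z_{i+1})\bigr\}.
\]
This is the definition of Thorup and Zwick~\cite{TZ}, with a bound on the number of edges that grows with $i$.

\paragraph{Steering arcs.}
For every root $z$ we define a directed acyclic graph $H_{a,z}$. Its nodes are the stations of level at most $a$ and a sink $z$. It contains all climbing arcs between these stations. In addition, each station $(w,j)$ with $z\in B_a(w)$ has the following outgoing \emph{steering arcs}.
\begin{itemize}
\item If $j<a$, it has all arcs with budget $4b_j$ to stations of level $j+1$.
\item If $j=a$, it has an arc to the sink. This arc is the walk from $\hub(w,a)$ via $w$ to $z$ of length $f(w,a)+d_{6rb_a}(w,z)$.
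\end{itemize}
We cannot afford all steering arcs, but one per station and root is enough. Each station that can reach the sink selects the first arc of a shortest path to the sink in $H_{a,z}$, and we add the selected arcs to $\G$. This completes the construction.

Following selected arcs traces a shortest path in $H_{a,z}$, and consecutive arcs meet at a hub. So for every site $p$,
\begin{equation}\label{eq:select}
d_\G(p,z)\le\text{the length of any path from $(p,0)$ to $z$ in $H_{a,z}$.}
\end{equation}

\subsection{Complexity analysis}

\begin{lemma}\label{lem:complexity}
The expected complexity of $\G$ is $O(mn^{1/t}\log^4n)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nets}, $|N_j|\,b_j=O(m\log n)$ for every level $j$. A station of level $j$ has at most $J$ climbing arcs, each with at most $4\Delta b_j$ edges. Summing over all levels, the climbing arcs have complexity $O(\Delta m\log^3n)$.

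Next, fix $a$ and a vertex $w$. For $i<r-1$, condition on $Z_i$ and sort it by $d_{6(i+1)b_a}(w,\cdot)$. The $i$-th set in the definition of $B_a(w)$ contains only elements that precede all elements of $Z_{i+1}$ in this order. Its expected size is thus at most $\Delta$. The last set is contained in $Z_{r-1}$. Since $|Z_0|\le|N_a|=O(2^{J-a}\log n)=O(\Delta^r\log n)$, its expected size is $O(\Delta\log n)$. Hence $B_a(w)$ has expected size $O(\Delta\log n)$.

For this value of $a$, a station $(w,j)$ selects at most $|B_a(w)|$ steering arcs. Each has at most $10b_j$ edges if $j<a$, and at most $(6r+2)b_a$ edges if $j=a$. Their expected total complexity is
\[
O(\Delta\log n)\cdot\Bigl(\sum_{j<a}10\,|N_j|\,b_j+(6r+2)\,|N_a|\,b_a\Bigr)=O(\Delta m\log^3n).
\]
Summing over the $J+1$ values of $a$ proves the lemma.
\end{proof}

\subsection{The spanning ratio}

The following analysis holds for every outcome of the random choices. Fix two different sites $p,q$, write $\pi=\pi(p,q)$, and scale the lengths so that $d(p,q)=1$. Let $a$ be the highest level for which $\pi$ meets $N_a$, and let $A$, $r$, and $Z_i$ be as defined for this level. The path $\pi$ has fewer than $2b_a$ edges. This follows from Lemma~\ref{lem:nets} if $a<J$, and from $b_J\ge m$ otherwise.

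We measure distances from the midpoint of $\pi$. For a vertex $v$ and an integer $\beta\ge0$, let
\[
\rho_\beta(v)=\min_{x\in\pi}\Bigl(\bigl|d(p,x)-\tfrac12\bigr|+d_{\beta b_a}(x,v)\Bigr),
\]
where $x$ ranges over the vertices of $\pi$. This definition is symmetric in $p$ and $q$. Concatenating walks, with a subpath of $\pi$ in the middle for the second inequality, gives
\begin{align}
\rho_{\beta+\beta'}(v)&\le\rho_\beta(u)+d_{\beta'b_a}(u,v),\label{eq:tri1}\\
d_{(\beta+\beta'+2)b_a}(u,v)&\le\rho_\beta(u)+\rho_{\beta'}(v).\label{eq:tri2}
\end{align}
For $\gamma\ge0$, a vertex $w$ is \emph{$\gamma$-central} if $\rho_2(w)\le\frac12+\gamma$. The main case is $\gamma=0$, which describes the ball with diameter $\pi$. Positive values serve to lower the additive constant.

We first find one root that lies in the bunches of all central vertices.

\begin{lemma}\label{lem:root}
Let $\gamma_0,\dots,\gamma_{r-1}\ge0$ and $R_i=\frac12+\sum_{i'<i}(1+2\gamma_{i'})$. There are an index $i<r$ and a root $z$ with $\rho_{6r-4}(z)\le R_i$, such that $z\in B_a(w)$ for every $\gamma_i$-central vertex $w$.
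\end{lemma}
\begin{proof}
We construct roots $z_i\in Z_i$ with $\rho_{6i+2}(z_i)\le R_i$ until one of them has the required property. Note that $6i+2\le6r-4$ for $i<r$.

Let $y\in N_a$ be a vertex of $\pi$. Both parts into which $y$ splits $\pi$ have fewer than $2b_a$ edges. Hence $(y,a)$ is a station with
\[
f(y,a)\le\min\{d(p,y),d(q,y)\}=\tfrac12-\bigl|d(p,y)-\tfrac12\bigr|.
\]
So $z_0=\hub(y,a)$ satisfies $\rho_2(z_0)\le\frac12=R_0$.

Suppose that $z_i\notin B_a(w)$ for some $\gamma_i$-central vertex $w$. By the definition of the bunch and by~\eqref{eq:tri2},
\[
d_{6(i+1)b_a}(w,Z_{i+1})\le d_{6(i+1)b_a}(w,z_i)\le\tfrac12+\gamma_i+R_i.
\]
In particular $Z_{i+1}\ne\emptyset$, so $i+1<r$. Let $z_{i+1}\in Z_{i+1}$ attain the distance on the left. By~\eqref{eq:tri1},
\[
\rho_{6i+8}(z_{i+1})\le2\bigl(\tfrac12+\gamma_i\bigr)+R_i=R_{i+1}.
\]
Since the index stays below $r$, the process ends.
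\end{proof}

The next lemma is the heart of the proof. It leads $p$ to this root while steering only at central vertices.

\begin{lemma}\label{lem:route}
Let $\gamma\in\{0,\frac14,1\}$, and let $z$ be a root with $\rho_{6r-4}(z)\le R$ that lies in $B_a(w)$ for every $\gamma$-central vertex $w$. Let $s$ be the distance from $p$ to the first vertex of $N_a$ on $\pi$. Then
\[
d_\G(p,z)\le(2A+2+C_\gamma)\,s+\tfrac12+R,
\]
where $C_0=5$, $C_{1/4}=3$, and $C_1=0$.
\end{lemma}
\begin{proof}
For $0\le j\le a$, let $x_j$ be the first vertex of $N_j$ on $\pi$, starting from $p$, and let $s_j=d(p,x_j)$. Then $x_0=p$ and $0=s_0\le\dots\le s_a=s\le1$. By Lemma~\ref{lem:nets}, the part of $\pi$ from $p$ to $x_j$ has fewer than $b_j$ edges. So $(x_j,j)$ is a station with $f(x_j,j)\le s_j$.

\medskip\noindent\emph{Stages.}
We partition the levels $0,\dots,a$ into intervals, called \emph{stages}, from the top down. Stage $0$ ends at level $a$. A stage that ends at level $\ell$ starts at the smallest level $j$ with $s_\ell\le2s_j+\gamma$. Clearly $j\le\ell$. If $j>0$, the next stage ends at level $j-1$. Let the stages be numbered $0,\dots,K$. If stage $h$ is the interval $[j,\ell]$, we write
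\[
\alpha_h=s_j,\qquad\theta_h=s_\ell,\qquad\kappa_h=\lceil(\ell-j)/g\rceil.
\]
By construction, $\theta_0=s$, $\alpha_K=0$, and
\begin{equation}\label{eq:stages}
\theta_h\le2\alpha_h+\gamma\quad(h\le K),\qquad\theta_{h+1}<(\theta_h-\gamma)/2\quad(h<K).
\end{equation}
We describe a path in $H_{a,z}$ that starts at $(p,0)$ and passes through the stages in the order $K,\dots,0$.

\medskip\noindent\emph{Climbing through a stage.}
The path enters stage $h=[j,\ell]$ at the station $(x_j,j)$. The vertices $x_{j_0},x_{j_1},\dots,x_{j_{\kappa_h}}$, with $j_\nu=\min\{j+\nu g,\ell\}$, form a ladder to level $\ell$ of length $\theta_h-\alpha_h$. Our path follows the $\kappa_h$ climbing arcs toward $\ell$. These trace a possibly different ladder $x_j=v_0,\dots,v_{\kappa_h}=w_h$, of length at most $\theta_h-\alpha_h$.

The walk that follows $\pi$ from $p$ to $x_j$ and then this ladder to $v_\nu$ has length at most $\theta_h$. It has at most $b_{j_0}+\dots+b_{j_\nu}<2b_{j_\nu}$ edges. Therefore
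\begin{equation}\label{eq:access}
f(v_\nu,j_\nu)\le\theta_h.
\end{equation}
The ladder as a whole has fewer than $2b_\ell\le2b_a$ edges, so
\begin{equation}\label{eq:central}
\rho_2(w_h)\le\bigl|\alpha_h-\tfrac12\bigr|+\theta_h-\alpha_h.
\end{equation}
If $\alpha_h\le\frac12$, the right-hand side equals $\frac12+\theta_h-2\alpha_h$, which is at most $\frac12+\gamma$ by~\eqref{eq:stages}. Otherwise it equals $\theta_h-\frac12\le\frac12$. In both cases $w_h$ is $\gamma$-central. Hence $z\in B_a(w_h)$, and the station $(w_h,\ell)$ has steering arcs in $H_{a,z}$.

\medskip\noindent\emph{Steering out of a stage.}
Suppose that $h\ge1$. Walk from $w_h$ back down the ladder to $x_j$, and then along $\pi$ to $x_{\ell+1}$. This takes fewer than $2b_\ell+b_{\ell+1}=4b_\ell$ edges. So there is a steering arc to $(x_{\ell+1},\ell+1)$, which is where we enter stage $h-1$, and
\begin{equation}\label{eq:steer}
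d_{4b_\ell}(w_h,x_{\ell+1})\le(\theta_h-\alpha_h)+(\alpha_{h-1}-\alpha_h).
\end{equation}
If $h=0$, we take the arc to the sink. By~\eqref{eq:tri2} and~\eqref{eq:central},
\begin{equation}\label{eq:sink}
d_{6rb_a}(w_0,z)\le(\theta_0-\alpha_0)+\bigl|\alpha_0-\tfrac12\bigr|+R.
\end{equation}

\medskip\noindent\emph{The length of the path.}
Each station on the path contributes at most twice its value of $f$. By~\eqref{eq:access}, the stations of stage $h$ contribute at most $2\alpha_h+2\kappa_h\theta_h$. The ladder of stage $h$ and the first term of~\eqref{eq:steer} or~\eqref{eq:sink} add at most $2(\theta_h-\alpha_h)$. The terms $\alpha_{h-1}-\alpha_h$ sum to $\alpha_0$. Using~\eqref{eq:select} and $|\alpha_0-\frac12|\le\frac12$, we obtain
\[
d_\G(p,z)\le\sum_{h=0}^K2(\kappa_h+1)\theta_h+\alpha_0+\tfrac12+R.
\]
The stages are disjoint, so the integer $\kappa_0+\sum_{h\ge1}\max\{\kappa_h-1,0\}$ is smaller than $a/g+1$, and thus at most $A$. Since every $\theta_h\le s$, this gives $\sum_h\kappa_h\theta_h\le As+\sum_{h\ge1}\theta_h$. Hence
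\[
d_\G(p,z)\le(2A+2)s+\Bigl(\alpha_0+4\sum_{h=1}^K\theta_h\Bigr)+\tfrac12+R.
\]
It remains to bound the expression in large parentheses by $C_\gamma s$. We use~\eqref{eq:stages} and $\alpha_0\le s\le1$.
\begin{description}
\item[(i) $\gamma=0$.] We have $\theta_h\le2^{-h}s$, so the expression is at most $5s$.
\item[(ii) $\gamma=\frac14$.] As far as these stages exist, $\theta_1<(s-\frac14)/2\le3s/8$ and $\theta_2<(3s/8-\frac14)/2\le s/16$. A further stage would have $\theta_3<0$. So the expression is at most $s+7s/4\le3s$.
\item[(iii) $\gamma=1$.] As $s\le2s_0+1$, stage $0$ starts at level $0$. So $K=0$ and $\alpha_0=0$.\qedhere
\end{description}
\end{proof}

\begin{lemma}\label{lem:ratio}
The graph $\G$ is a $(2t+5)$-spanner.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:root} with $\gamma_{r-1}=1$, with $\gamma_{r-2}=\frac14$ if $r\ge2$, and with $\gamma_i=0$ for all smaller $i$. This gives an index $i$ and a root $z$. Lemma~\ref{lem:route} applies to $p$ and, by symmetry, to $q$. The two values of $s$ sum to at most $1$, because $\pi$ meets $N_a$. Hence
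\[
d_\G(p,q)\le d_\G(p,z)+d_\G(q,z)\le2A+3+C_{\gamma_i}+2R_i.
\]
If $i\le r-3$, then $C_{\gamma_i}=5$ and $R_i\le r-\frac52$. If $i=r-2$, then $C_{\gamma_i}=3$ and $R_i=r-\frac32$. If $i=r-1$, then $C_{\gamma_i}=0$ and $R_i\le r$. In all three cases $C_{\gamma_i}+2R_i\le2r$. By~\eqref{eq:budget}, we conclude that $d_\G(p,q)\le2(A+r)+3\le2t+5$.
\end{proof}

\paragraph{Running time.}
The Bellman--Ford algorithm computes all distances $d_b$ in polynomial time. The sets $N_j$ are found greedily, and shortest ladders and selected arcs come from shortest paths in acyclic graphs of polynomial size. We repeat the sampling until the complexity is at most twice the bound of Lemma~\ref{lem:complexity}. By Markov's inequality, this takes at most two rounds in expectation.

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n\ge2$ sites in a connected edge-weighted graph with $m$ vertices, and let $t\ge1$ be an integer. There is a $(2t+5)$-spanner on $S$ without Steiner points of complexity $O(mn^{1/t}\log^4n)$, where the hidden constant is absolute. It can be constructed in expected polynomial time.
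\end{theorem}

Taking $t=\lceil\log_2n\rceil$ gives an $O(\log n)$-spanner of complexity $O(m\log^4n)$.

\begin{remark}
The same spanner also contains routes with few links. Take $\gamma_i=1$ for all $i$ in Lemma~\ref{lem:root}, so that $R_i\le3r-\frac52$. The path of Lemma~\ref{lem:route} then consists of $A$ climbing arcs and one arc to the sink. The latter is the only arc of $H_{a,z}$ that leaves its station, so it is in $\G$. By~\eqref{eq:budget}, any two sites are thus joined by at most $2t+2$ links, of total length at most $2A+6r-2\le6t$ times their distance.
\end{remark}

\section{Edge costs and geometric environments}\label{sec:extensions}

Theorem~\ref{thm:main} charges one unit for every use of an edge. It extends to arbitrary costs, which need not be related to the lengths. The \emph{load} of an edge is the number of links that contain it.

\begin{theorem}\label{thm:costs}
Let $S$ be a set of $n\ge2$ sites in a connected edge-weighted graph $G=(V,E)$, and let $t\ge1$ be an integer.
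\begin{enumerate}
\item For any costs $c\colon E\to\mathbb R_{\ge0}$ with sum $C$, there is a $(2t+5)$-spanner on $S$ with
\[
\sum_{e\in E}c(e)\,\mathrm{load}(e)=O(Cn^{1/t}\log^4n).
\]
\item There is a probability distribution over $(2t+5)$-spanners on $S$ under which every edge has expected load $O(n^{1/t}\log^4n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first part we may assume that $C>0$. Subdivide each edge $e$ into $\max\{1,\lceil c(e)|E|/C\rceil\}$ edges of the same total length. The new graph has at most $|V|+|E|=O(|E|)$ vertices. A link with $b$ edges in it is a path in $G$ of cost at most $bC/|E|$. Now apply Theorem~\ref{thm:main}.

For the second part, consider the finite zero-sum game in which one player picks a $(2t+5)$-spanner, the other picks an edge, and the first pays the load of that edge. A mixed strategy of the second player is a cost function with $C=1$. By the first part and the minimax theorem, the value of the game is $O(n^{1/t}\log^4n)$.
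\end{proof}

\paragraph{Removing Steiner points.}
The next statement needs only that the complexity of a concatenation of paths is at most the sum of their complexities. It thus applies in graphs, in polygons, on polyhedral surfaces, and among obstacles in any dimension.

\begin{corollary}\label{cor:removal}
Suppose that $n\geq 2$ sites admit a $\sigma$-spanner of complexity $C$ with any number of Steiner points. Then for every integer $t\ge1$ they admit a relaxed $(2t+5)\sigma$-spanner of complexity $O(Cn^{1/t}\log^4n)$ without Steiner points.
\end{corollary}
\begin{proof}
View the component of the given spanner that contains the sites as a graph whose edges are the links. Let the cost of an edge be its complexity, and apply Theorem~\ref{thm:costs}.
\end{proof}

A comb with a Steiner point at every spine vertex is a $1$-spanner of complexity $O(m)$. By Lemma~\ref{lem:comb}, the factor $2t+5$ in Corollary~\ref{cor:removal} therefore cannot be replaced by $2t-\eps$.

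\paragraph{Polygonal domains.}
A shortest path between two sites in a polygonal domain $P$ bends only at vertices of $P$. So the visibility graph on the sites and the vertices of $P$ preserves all geodesic distances, and each of its edges is a single segment. Theorem~\ref{thm:main} applied to this graph gives the following.

\begin{corollary}
Let $S$ be a set of $n\geq 2$ sites in a polygonal domain with $m$ vertices and any number of holes. For every integer $t\ge1$, there is a relaxed geodesic $(2t+5)$-spanner on $S$ of complexity $O((m+n)n^{1/t}\log^4n)$.
\end{corollary}

\section{Future work}\label{sec:future}

The main remaining question is whether the additive term in Theorem~\ref{thm:main} can be reduced to $\eps$, or whether general graphs are strictly harder than trees. It would also be interesting to bound the maximum load in Theorem~\ref{thm:costs} rather than the expected load, and to obtain the same trade-off in general graphs when every link has to be a shortest path. Finally, Theorems~\ref{thm:linear} and~\ref{thm:sqrt} leave open how much is gained in general graphs by a number of Steiner points between $\sqrt n$ and $n$.

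\begin{thebibliography}{99}

\bibitem{ADDJS}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.}, 9:81--100, 1993.

\bibitem{BKK}
S.~Bhore, B.~Keszegh, A.~Kupavskii, H.~Le, A.~Louvet, D.~P\'alv\"olgyi, and C.~D.~T\'oth.
Spanners in planar domains via Steiner spanners and non-Steiner tree covers.
In \emph{Proc. SODA}, pages 4292--4326, 2025.

\bibitem{BM}
S.~Bhore and L.~Milenkovi\'c.
Light spanners with small hop-diameter.
arXiv:2505.04536, 2025.

\bibitem{BOPSW}
S.~de~Berg, T.~Ophelders, I.~Parada, F.~Staals, and J.~Wulms.
The complexity of geodesic spanners using Steiner points.
arXiv:2402.12110, 2024.

\bibitem{BKS}
S.~de~Berg, M.~van~Kreveld, and F.~Staals.
The complexity of geodesic spanners.
In \emph{Proc. SoCG}, pages 16:1--16:16, 2023. Full version: arXiv:2303.02997.

\bibitem{DES}
Y.~Dinitz, M.~Elkin, and S.~Solomon.
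Shallow-low-light trees, and tight lower bounds for Euclidean spanners.
In \emph{Proc. FOCS}, pages 519--528, 2008.

\bibitem{EFN}
M.~Elkin, A.~Filtser, and O.~Neiman.
Terminal embeddings.
arXiv:1603.02321, 2016.

\bibitem{Erdos}
P.~Erd\H{o}s.
Extremal problems in graph theory.
In \emph{Theory of Graphs and its Applications (Proc. Sympos. Smolenice, 1963)}, pages 29--36, 1964.

\bibitem{ES}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{Filtser}
A.~Filtser.
Hop-constrained metric embeddings and their applications.
arXiv:2106.14969, 2021.

\bibitem{GCZ}
O.~Gerstel, I.~Cidon, and S.~Zaks.
The layout of virtual paths in ATM networks.
\emph{IEEE/ACM Trans. Netw.}, 4(6):873--884, 1996.

\bibitem{HHLRS}
B.~Haeupler, D.~E.~Hershkowitz, J.~Li, A.~Roeyskoe, and T.~Saranurak.
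Low-step multi-commodity flow emulators.
arXiv:2406.14384, 2024.

\bibitem{RTZ}
L.~Roditty, M.~Thorup, and U.~Zwick.
Deterministic constructions of approximate distance oracles and spanners.
In \emph{Proc. ICALP}, pages 261--272, 2005.

\bibitem{TZ}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52(1):1--24, 2005.

\bibitem{UY}
J.~D.~Ullman and M.~Yannakakis.
High-probability parallel transitive-closure algorithms.
\emph{SIAM J. Comput.}, 20(1):100--125, 1991.

\bibitem{Wenger}
R.~Wenger.
Extremal graphs with no $C^4$'s, $C^6$'s, or $C^{10}$'s.
\emph{J. Combin. Theory Ser. B}, 52(1):113--116, 1991.

\end{thebibliography}

\end{document}
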